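\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\G}{\mathrm G}
\newcommand{\TT}{\mathrm T}
\newcommand{\W}{\wedge}
\newcommand{\psim}{\widehat{\psi}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\Iso}{\mathrm{Iso}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}

\title[Symmetries of compact symplectic half-flat 6-manifolds]{Torus symmetries of compact symplectic half-flat 6-manifolds}
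\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a compact 6-manifold carries a strict symplectic half-flat $\SU(3)$-structure with automorphism group of dimension at least three if and only if it is a principal $\T^3$-bundle over $\T^3$ with $b_1\neq5$, and that dimension at least four occurs only on $\T^6$. We also describe the manifolds with a two-dimensional automorphism group. In all these cases the isotropy groups are finite. This fails in dimension one: we construct an explicit compact example, which is neither K\"ahler nor a solvmanifold, with a circle of automorphisms fixing two tori.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a 6-manifold. An $\SU(3)$-structure on $M$ consists of a Riemannian metric $g$, an orthogonal almost complex structure $J$ and a $(3,0)$-form $\Psi=\psi+i\,\psim$ normalized by $\psi\W\psim=\frac23\,\omega^3$, where $\omega\coloneqq g(J\cdot,\cdot)$. All of these tensors can be recovered from the pair $(\omega,\psi)$, see \cite{Hit}.

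The structure is called {\em symplectic half-flat} when $d\omega=0$ and $d\psi=0$. One then has $d\psim=\sigma\W\omega$ for a primitive real $(1,1)$-form $\sigma$ \cite{ChSa}. The case $\sigma\equiv0$ is that of Calabi-Yau 3-folds, and in the remaining case the structure is called {\em strict}.

These structures go back to \cite{DeB,DeBTom}, and they are among the initial data of the Type IIA flow \cite{FPPZ}. The strict compact examples listed in \cite[\S4]{Raf} live on the torus, on nilmanifolds and on solvmanifolds. Conti and Tomassini \cite{CoTo} showed that the nilpotent Lie algebras with a symplectic half-flat structure are
\begin{equation}\label{list}
(0,0,0,0,0,0),\qquad (0,0,0,0,12,13),\qquad (0,0,0,12,13,23),
\end{equation}
and the solvable ones were classified in \cite{FMOU}.

Suppose that $M$ is compact and connected and that $(\omega,\psi)$ is strict, and let $\G$ be the identity component of the automorphism group. Podest\`a and Raffero \cite[Thm.~2.1]{PoRa} proved that $\G$ is a torus of dimension $k\leq\min\{5,b_1(M)\}$ whose isotropy groups have dimension at most two. They also proved that the action is free for $k\geq4$, and that $M$ is diffeomorphic to $\T^6$ for $k=5$.

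In Theorem \ref{MainThm} we replace the last three statements by optimal ones, and we describe $M$ for all $k\geq2$. The isotropy groups are finite for $k\geq2$, the action is free for $k\geq3$, and $M\cong\T^6$ for $k\geq4$. The main point is that an action of a 2-torus with isotropic orbits forces $M$ to be a nilmanifold modelled on one of the Lie algebras \eqref{list}, although the structure is not assumed to be locally homogeneous. This leads to a complete list of the manifolds on which $k\geq3$ is possible (Corollary \ref{cor}). We also show that $\G$ is the whole identity component of the isometry group.

Two recent works overlap with parts of the theorem. Henigman and Karshon \cite{HeKa} proved that a symplectic action of an $(n-1)$-torus with isotropic orbits on a closed $2n$-manifold splits into a Hamiltonian and a locally free action. Together with \cite{PoRa}, this gives the finiteness of the isotropy groups for $k\geq2$, of which we include a short direct proof. Yao and Zhou \cite{YaZh} studied closed $\G_2$-structures with $\T^3$-symmetry. Point \ref{thm2}) of Theorem \ref{MainThm} is essentially their reduction of non-isotropic actions to hypersymplectic orbifolds, applied to $M\times\mathbb S^1$. For isotropic orbits, their classification results require the structure to be torsion-free. Points \ref{thm3}) and \ref{thm4}) and Corollary \ref{cor} are, to our knowledge, new.

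In Section \ref{sect3} we show that the case $k=1$ is really different, by constructing a compact strict example on which $\G$ has fixed points. Non-Hamiltonian circle actions with fixed tori on symplectic 6-manifolds were discovered by McDuff \cite{McD}, and Cho and Kim \cite{ChKi} showed that her example has $c_1=0$. We know of no earlier example of this kind preserving a symplectic half-flat structure. Ours is obtained by twisting the Gibbons-Hawking Ansatz \cite{GiHa} over a five-dimensional nilmanifold.

\section{The action of the automorphism group}
Throughout this section $M$ is a compact connected 6-manifold and $(\omega,\psi)$ is a strict symplectic half-flat structure on it. We write $\G$ for the identity component of the group $\Aut(M,\omega,\psi)$ of diffeomorphisms preserving both forms, and we regard its Lie algebra $\frg$ as a space of vector fields. By \cite[Thm.~2.1]{PoRa}, $\G$ is a torus.

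Every de Rham class has a $\G$-invariant representative. By Cartan's formula, the contraction of a closed invariant form with an element of $\frg$ is again closed and invariant. In particular, $\omega(X,Y)$ is constant for $X,Y\in\frg$, and we denote this skew-symmetric form on $\frg$ by $\omega|_\frg$. Recall also that a {\em hypersymplectic} structure on a 4-manifold is a triple of 2-forms all of whose non-trivial linear combinations are symplectic \cite{Don,FHY}.

\begin{theorem}\label{MainThm}
Let $M$ be a compact connected 6-manifold with a strict symplectic half-flat structure $(\omega,\psi)$, and let $k\coloneqq\dim\G$. Then $\G$ is the identity component of $\Iso(M,g)$, and the following hold:
\begin{enumerate}[1)]
\item\label{thm1} if $k\geq2$, all isotropy groups of $\G$ are finite. The action is free if $k\geq3$, and also if $k=2$ and $\omega|_\frg=0$;
\item\label{thm2} if $k=2$ and $\omega|_\frg\neq0$, then $M$ is equivariantly diffeomorphic to $\G\times_\Gamma B$, where $\Gamma\subset\G$ is finite and $B$ is a compact connected 4-manifold with a $\Gamma$-invariant hypersymplectic structure;
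\item\label{thm3} if $k\geq3$, or if $k=2$ and $\omega|_\frg=0$, then $M$ is diffeomorphic to a principal $\T^3$-bundle over $\T^3$, and $b_1(M)\neq5$;
\item\label{thm4} if $k\geq3$ and $\omega|_\frg\neq0$, then $M$ is diffeomorphic to $\T^6$. This applies whenever $k\geq4$.
\end{enumerate}
\end{theorem}

A principal $\T^3$-bundle over $\T^3$ is a 2-step nilmanifold \cite{PaSt}. If its three Chern classes span a subspace of dimension $r$ in $H^2(\T^3;\R)$, then $b_1=6-r$. The values $r=0,2,3$ allowed by \ref{thm3}) correspond exactly to the Lie algebras \eqref{list}.

The proof rests on three lemmas, the first of which is linear algebra. From now on, $(a,b,c)$ and $(d,e,f)$ denote cyclic permutations of $(1,2,3)$ whenever they appear as triples of indices.

\begin{lemma}\label{linalg}
Consider an $\SU(3)$-structure $(\omega,\psi)$ on a six-dimensional vector space.
\begin{enumerate}[a)]
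\item\label{la} For $X\neq0$, the forms $\omega$ and $\iota_X\psi$ descend to $\ker(\iota_X\omega)/\R X$, where they satisfy $\iota_X\psi\W\omega=0$ and $(\iota_X\psi)^2=|X|^2\,\omega^2\neq0$.
\item\label{lb} Let $X_1,X_2$ be linearly independent with $\omega(X_1,X_2)=0$, and define $X_3$ by $\iota_{X_3}\omega=\psi(X_1,X_2,\cdot)$. Then $X_3$ is non-zero and orthogonal to $X_1,JX_1,X_2,JX_2$, and both $\omega$ and $\psi$ vanish on $L\coloneqq\spn(X_1,X_2,X_3)$. Moreover,
\[
\psi(X_b,X_c,\cdot)=\sum_{j=1}^3K^{aj}\,\iota_{X_j}\omega
\]
for a symmetric positive definite matrix $K$ with $K^{3j}=\delta_{3j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a unitary basis $e_1,e_2,e_3$, let $e^j,f^j$ be the coframe dual to $e_j,Je_j$, so that $\omega=\sum e^j\W f^j$. For \ref{la}), choose the basis with $X=|X|\,e_1$ and $\Psi(e_1,e_2,e_3)=1$. On the quotient, $\omega=e^2\W f^2+e^3\W f^3$ and $\iota_X\psi=|X|\,(e^2\W e^3-f^2\W f^3)$, and the claim follows.

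For \ref{lb}), an orthonormal basis $e_1,e_2$ of $\spn(X_1,X_2)$ is unitary, and we complete it so that $\Psi(e_1,e_2,e_3)=-i$. Then
\begin{equation}\label{model}
\psi=\sum_{(a,b,c)}e^b\W e^c\W f^a-f^1\W f^2\W f^3 .
\end{equation}
Thus $\psi(u,v,\cdot)=\iota_{u\times v}\,\omega$ for all $u,v\in\spn(e_1,e_2,e_3)$, where $\times$ is the usual cross product. Hence $X_3=X_1\times X_2$ is a non-zero multiple of $e_3$, and $K=|X_3|^2H^{-1}$, where $H$ is the Gram matrix of $X_1,X_2,X_3$.
\end{proof}

As in \cite{PoRa}, we use repeatedly that the isotropy representation at a point embeds the isotropy group into $\SU(3)$, and that an element of $\SU(3)$ fixing a real subspace of dimension at least three is trivial. The local freeness in the next lemma is a special case of the result of \cite{HeKa} quoted above. The argument we give reduces it to dimension four by means of a circle-valued moment map, a tool introduced in \cite{McD}.

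\begin{lemma}\label{free}
A two-dimensional subtorus $\TT\subset\G$ with isotropic orbits acts freely.
\end{lemma}
\begin{proof}
Suppose that some isotropy group has positive dimension. Then there is a point $q$ whose isotropy group has dimension exactly one. Indeed, at a fixed point $\TT$ acts as a maximal torus of $\SU(3)$, and we may take $q=\exp(v)$ for a short vector $v\neq0$ in a weight line. Choose a basis $X,Y$ of the integer lattice of $\TT$ with $X_q=0$, and let $\mathrm S$ be the circle generated by $Y$.

Adding a small closed invariant form to $\omega$ and rescaling, we get an invariant symplectic form $\omega'$ which tames $J$ and has integral periods. The function $\omega'(X,Y)$ is constant and vanishes at $q$. Therefore $\iota_Y\omega'=dh$ for a $\TT$-invariant map $h:M\to\R/\Z$. The zero set of $X$ is an almost complex submanifold containing the orbit of $q$, so $JY_q$ is tangent to it, and $dh(JY_q)>0$. By Sard's theorem, some regular level set $P$ of $h$ contains a zero of $X$. As $Y$ has no zeros on $P$, the quotient $P/\mathrm S$ is a compact symplectic 4-orbifold. The circle $\TT/\mathrm S$ acts on it with at least one fixed point.

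Let $p\in P$ project to a fixed point. Then $X-sY$ vanishes at $p$ for some $s\in\R$. Its linearization at $p$ is a non-zero element of $\mathfrak{su}(3)$ annihilating $Y_p$. So its kernel is $\spn(Y_p,JY_p)$, and it acts on its image $E$ with weights $w_p,-w_p$, where $w_p\neq0$. The space $E$ is $\omega'$-orthogonal to the kernel, hence it models the orbifold chart at the image of $p$. Its complex orientation is the one given by $\omega'$. Thus the fixed points are isolated, and the localization formula for orbifolds \cite{Mei}, applied to the constant function $1$, reads
\[
0=\sum_p\frac{1}{m_p\,w_p\,(-w_p)}.
\]
Here the sum runs over the fixed points and the $m_p$ are positive integers. This is impossible.

Hence $X_p,Y_p$ are linearly independent at every $p\in M$. Since they span an isotropic plane, $X_p,Y_p,JX_p,JY_p$ are independent as well. The isotropy group at $p$ fixes these four vectors, so it is trivial.
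\end{proof}

The third lemma is the core of the proof. Its first step recognizes a torus bundle from closed 1-forms, as is done in \cite{FHY} for hypersymplectic 4-manifolds, and one of these forms is locally the differential of a multi-moment map in the sense of \cite{MaSw}. We recall Tischler's argument \cite{Tis}. If a compact connected manifold has $m$ pointwise independent closed 1-forms, one perturbs them to have rational periods, rescales and integrates. This gives a fibre bundle over $\T^m$, whose fibres are connected once $\T^m$ is replaced by a finite cover. No perturbation is needed if the periods are already rational. If $m$ is the dimension of the manifold, the latter is a torus.

\begin{lemma}\label{bundle}
If $\G$ contains a two-dimensional subtorus $\TT$ with isotropic orbits, then $M$ is diffeomorphic to a principal $\T^3$-bundle over $\T^3$, and $b_1(M)\neq5$.
\end{lemma}
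\begin{proof}
By Lemma \ref{free}, $M$ is a principal $\TT$-bundle over a compact oriented 4-manifold $Q$. We identify forms on $Q$ with basic forms on $M$. Let $X_1,X_2$ be a basis of the integer lattice of $\TT$, and let $c^1,c^2\in H^2(Q;\Z)$ be the corresponding Chern classes. The 1-forms
\[
\mu_1\coloneqq\iota_{X_1}\omega,\qquad\mu_2\coloneqq\iota_{X_2}\omega,\qquad\mu_3\coloneqq\psi(X_1,X_2,\cdot)
\]
are closed and basic. Define the vector field $X_3$ by $\iota_{X_3}\omega=\mu_3$. By Lemma \ref{linalg}, the $\mu_j$ are pointwise independent and vanish on $X_1,X_2,X_3$. Let $V$ be their span over $\R$. The forms $\Phi^a\coloneqq\mu_b\W\mu_c$ are a basis of $\Lambda^2V$. A non-zero element of $V$ has no zeros, so $V$ injects into $H^1(Q;\R)$.

\smallskip
{\em Step 1: the Chern classes annihilate $\Lambda^2V$.}
Let $\theta^1,\theta^2$ be connection forms, with $\theta^i(X_j)=\delta_{ij}$. The three forms
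\[
\omega-\theta^1\W\mu_1-\theta^2\W\mu_2,\qquad \iota_{X_1}\psi-\theta^2\W\mu_3,\qquad \iota_{X_2}\psi+\theta^1\W\mu_3
\]
are basic. Differentiating them, we obtain in $H^3(Q;\R)$
\[
c^1\,[\mu_1]+c^2\,[\mu_2]=0,\qquad c^2\,[\mu_3]=0,\qquad c^1\,[\mu_3]=0 .
\]
Multiplying the first relation by $[\mu_1]$ and by $[\mu_2]$, we conclude that
\begin{equation}\label{annih}
c^i\,[\Phi]=0\quad\text{in }H^4(Q;\R),\qquad \Phi\in\Lambda^2V,\quad i=1,2 .
\end{equation}

\smallskip
{\em Step 2: the bundle structure.}
By Tischler's argument, $Q$ is an oriented, hence principal, circle bundle over $\T^3$. So either $b_1(Q)=3$ or $Q\cong\T^4$.

Assume that $b_1(Q)=3$. Then $V$ has a basis with integral periods, and we can choose the fibration $\pi:Q\to\T^3$ so that $V$ consists of the pull-backs of the constant 1-forms. Its Euler class is non-zero. Let $\tau$ be a connection form for $\pi$ with $d\tau\in\Lambda^2V$. By the Gysin sequence, $d\tau$ spans the kernel of $\Lambda^2V\to H^2(Q;\R)$. By \eqref{annih} and Poincar\'e duality on $\T^3$, the fibre integrals of $c^1,c^2$ vanish in the torsion-free group $H^1(\T^3;\Z)$. Hence $c^1,c^2\in\pi^*H^2(\T^3;\Z)$.

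Assume now that $Q\cong\T^4$, so that $H^2(Q;\R)=\Lambda^2H^1(Q;\R)$. The subspace $\Lambda^2V$ is its own annihilator for the wedge product, and \eqref{annih} gives $c^1,c^2\in\Lambda^2V$. In particular, both classes are decomposable. If they are independent, $V$ is the sum of the two rational planes they define, and is therefore rational. Otherwise, they are multiples of a single rational decomposable class. In both cases $c^1,c^2\in\Lambda^2V'$ for a rational three-dimensional subspace $V'\subset H^1(Q;\R)$. So they are pulled back from integral classes by a principal circle bundle $\pi:Q\to\T^3$. In this case we let $\tau$ be a closed 1-form on $Q$ whose class is not in $V$.

In either case $M$ is the fibre product of $\pi$ with a principal $\T^2$-bundle over $\T^3$, and so it is a principal $\T^3$-bundle over $\T^3$. Moreover,
\begin{equation}\label{tau}
d\tau\in\Lambda^2V,\qquad\int_Q\tau\W\mu_1\W\mu_2\W\mu_3\neq0,
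\end{equation}
and the real classes of $c^1,c^2$ have representatives in $\Lambda^2V$. We may thus choose $\theta^1,\theta^2$ with $d\theta^1,d\theta^2\in\Lambda^2V$.

\smallskip
{\em Step 3: the curvature matrix.}
Locally, complete the $\mu_j$ to a coframe by 1-forms $\vartheta^i$ with $\vartheta^i(X_j)=\delta_{ij}$ for $1\leq i,j\leq3$. The volume form $\Omega\coloneqq\vartheta^1\W\vartheta^2\W\vartheta^3\W\mu_1\W\mu_2\W\mu_3$ does not depend on this choice. We write $\langle u\rangle\coloneqq\int_Mu\,\Omega/\int_M\Omega$ for the mean value of a function $u$.

Since $\theta^1\W\theta^2\W\tau\W\mu_1\W\mu_2\W\mu_3=\tau(X_3)\,\Omega$, we have $\langle\tau(X_3)\rangle\neq0$ by \eqref{tau}. Set $\theta^3\coloneqq\tau/\langle\tau(X_3)\rangle$, and subtract from $\theta^1,\theta^2$ suitable constant multiples of $\theta^3$. We obtain, for $i=1,2,3$,
\begin{equation}\label{thetas}
\theta^i(X_1)=\delta_{i1},\quad\theta^i(X_2)=\delta_{i2},\quad\langle\theta^i(X_3)\rangle=\delta_{i3},\quad d\theta^i=\sum_{j=1}^3C_{ij}\,\Phi^j,
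\end{equation}
where $C$ is a constant matrix.

Let $r$ be the dimension of the span of $c^1,c^2$ in $H^2(Q;\R)$, so that $b_1(M)=b_1(Q)+2-r$. By Step 2, $\rk C=r+1$ if $b_1(Q)=3$, and $\rk C=r$ if $Q\cong\T^4$. Hence $b_1(M)=6-\rk C$, and it remains to show that $\rk C\neq1$.

\smallskip
{\em Step 4: $C$ is diagonalizable and traceless.}
Let $K$ be the matrix-valued function given by Lemma \ref{linalg}. Modulo terms containing at least two of the $\mu_j$, we have
\[
\omega\equiv\sum_j\vartheta^j\W\mu_j,\qquad\psi\equiv\sum_{(a,b,c)}\sum_jK^{aj}\,\vartheta^b\W\vartheta^c\W\mu_j .
\]
Such terms are annihilated by $\Phi^d$. Therefore, for arbitrary 1-forms $\theta,\theta'$,
\begin{align*}
\theta\W\psi\W\Phi^d&=\sum_j\theta(X_j)\,K^{jd}\,\Omega,\\
\theta\W\theta'\W\omega\W\Phi^d&=\left(\theta(X_e)\,\theta'(X_f)-\theta(X_f)\,\theta'(X_e)\right)\Omega .
\end{align*}
We apply these identities to the forms $\theta^i$. In each product on the right-hand sides at most one factor is non-constant, because $\theta^i(X_1)$, $\theta^i(X_2)$ and $K^{3d}$ are constant. So the mean value of each product is the product of the mean values, and \eqref{thetas} yields
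\[
\int_M\theta^i\W\psi\W\Phi^d=\langle K^{id}\rangle\int_M\Omega,\qquad
\int_M\theta^b\W\theta^c\W\omega\W\Phi^d=\delta_{ad}\int_M\Omega .
\]
Stokes' theorem for the 5-forms $\theta^i\W\theta^j\W\psi$ and $\theta^1\W\theta^2\W\theta^3\W\omega$ now gives
\[
\sum_dC_{id}\,\langle K^{jd}\rangle=\sum_dC_{jd}\,\langle K^{id}\rangle,\qquad\tr C=0 .
\]
The matrix $\langle K\rangle$ is symmetric and positive definite, and the first identity says that $C\langle K\rangle$ is symmetric. Hence $C$ is conjugate to the symmetric matrix $\langle K\rangle^{-1/2}\,C\,\langle K\rangle^{1/2}$. A traceless symmetric matrix cannot have rank one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $Z$ be a Killing field. The form $\omega$ is harmonic, as $*\omega=\frac12\omega^2$, so $Z$ preserves $\omega$ and hence $J$. Since $\Psi$ has constant norm, $\mathcal L_Z\Psi=iu\Psi$ for a real function $u$. Thus $\mathcal L_Z\psi=-u\,\psim$, and this form is closed:
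\[
du\W\psim+u\,\sigma\W\omega=0 .
\]
The first summand has type $(3,1)+(1,3)$ and the second has type $(2,2)$, so both vanish. Then $u$ is constant, and it is zero because $\sigma\not\equiv0$. This proves that $Z\in\frg$.

We turn to \ref{thm1}). Let $k\geq2$, and suppose that the isotropy group at $p$ contains a circle, generated by $X$. This circle lies in a two-dimensional subtorus of $\G$. Its orbits are isotropic, because $\omega(X,Y)$ is constant and vanishes at $p$ for all $Y\in\frg$. This contradicts Lemma \ref{free}. So the isotropy groups are finite. Each of them fixes the $k$-dimensional tangent space to the orbit, and is therefore trivial if $k\geq3$. The case $k=2$, $\omega|_\frg=0$ is Lemma \ref{free}.

For \ref{thm2}), choose a basis $X,Y$ of $\frg$ with $\omega(X,Y)=1$. The closed invariant 1-forms $\theta^1\coloneqq-\iota_Y\omega$ and $\theta^2\coloneqq\iota_X\omega$ are dual to $X,Y$. With $\gamma\coloneqq\psi(X,Y,\cdot)$, the forms
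\[
\alpha_0\coloneqq\omega-\theta^1\W\theta^2,\qquad\alpha_1\coloneqq\iota_X\psi-\theta^2\W\gamma,\qquad\alpha_2\coloneqq\iota_Y\psi+\theta^1\W\gamma
\]
are closed and basic. On $\mathcal H\coloneqq\ker\theta^1\cap\ker\theta^2$ they agree with $\omega$, $\iota_X\psi$ and $\iota_Y\psi$. If $U=s_1X+s_2Y\neq0$, then $\mathcal H$ projects isomorphically onto $\ker(\iota_U\omega)/\R U$ at each point. By Lemma \ref{linalg},
\[
(s_0\alpha_0+s_1\alpha_1+s_2\alpha_2)^2=(s_0^2+|U|^2)\,\alpha_0^2,
\]
and $\alpha_0^2$ is non-zero on $\mathcal H$. So the triple is hypersymplectic on every four-dimensional submanifold transverse to the orbits.

To find such a submanifold we argue as in \cite{CoRa2}. Approximate $\theta^1,\theta^2$ by closed invariant forms with rational periods, rescale and integrate. The resulting map $h:M\to\T^2$ is equivariant with respect to a finite covering $\rho:\G\to\T^2$. Hence $h^{-1}(0)$ is a compact submanifold transverse to the orbits, and $M\cong\G\times_{\ker\rho}h^{-1}(0)$. We take for $B$ a component of $h^{-1}(0)$ and for $\Gamma$ its stabilizer in $\ker\rho$.

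Next we prove \ref{thm4}). Choose $X,Y,Z\in\frg$ with $\omega(X,Y)=1$, $Z\neq0$ and $\omega(X,Z)=\omega(Y,Z)=0$. They are pointwise independent by \ref{thm1}). We claim that the five closed 1-forms
\[
\iota_X\omega,\quad\iota_Y\omega,\quad\iota_Z\omega,\quad\psi(X,Z,\cdot),\quad\psi(Y,Z,\cdot),
\]
which all vanish on $Z$, are pointwise independent. Suppose that $\iota_U\omega=\psi(U',Z,\cdot)$ at a point $p$, with $U\in\spn(X,Y,Z)$ and $U'\in\spn(X,Y)$. If $U'\neq0$, Lemma \ref{linalg} shows that $U_p$ is non-zero and orthogonal to $U'_p$, $Z_p$ and $JU'_p$. The last condition means that $\omega(U',U)=0$. This forces $U\in\spn(U',Z)$, contradicting the first two conditions. So $U'=0$, hence $U=0$, and the claim follows. In particular, $b_1(M)\geq5$.

Let $\mathfrak n\subset\frg$ be the subspace on which all closed invariant 1-forms vanish. It is the kernel of the linear map $\frg\to H_1(M;\R)$ extending the homomorphism $\pi_1(\G)\to H_1(M;\Z)$ given by an orbit, so it is rational. If $\mathfrak n=0$, some closed invariant 1-form takes a non-zero constant value on $Z$. We then have six pointwise independent closed 1-forms, and $M\cong\T^6$. If $\mathfrak n\neq0$, it contains the generator of a circle, and this generator lies in the kernel of $\omega|_\frg$. Then Lemma \ref{bundle} applies. Since $b_1(M)\geq5$, the resulting $\T^3$-bundle has $b_1=6$ and is trivial, so again $M\cong\T^6$. Finally, if $k\geq4$ the orbits have dimension at least four and cannot be isotropic.

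Point \ref{thm3}) follows from Lemma \ref{bundle} if $\omega|_\frg=0$, and from \ref{thm4}) otherwise.
\end{proof}

Points \ref{thm3}) and \ref{thm4}) have converses, which we obtain from the known invariant structures on nilmanifolds \cite{CoTo} and from the structures on $\T^6$ of \cite{DeBTom}.

\begin{corollary}\label{cor}
A compact connected 6-manifold $M$ admits a strict symplectic half-flat structure with $\dim\Aut(M,\omega,\psi)\geq3$ if and only if it is diffeomorphic to a principal $\T^3$-bundle over $\T^3$ and $b_1(M)\neq5$. It admits one with $\dim\Aut(M,\omega,\psi)\geq4$ if and only if it is diffeomorphic to $\T^6$.
\end{corollary}
\begin{proof}
Only existence has to be shown. On $\T^6=\R^6/\Z^6$, let $u=u(x^1)$ be a non-constant periodic function, and put
\begin{equation}\label{torus}
\omega=dx^{14}+dx^{25}+dx^{36},\qquad\psi=-e^{u}\,dx^{126}+e^{-u}\,dx^{135}-dx^{234}+dx^{456}.
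\end{equation}
This structure is strict symplectic half-flat and $\T^5$-invariant, see \cite{DeBTom} and \cite[Ex.~2.4]{PoRa}.

Now let $M\to\T^3$ be a principal $\T^3$-bundle with $b_1(M)=4$ or $3$, and choose a connection whose curvature has constant coefficients. The components of the curvature span a space of dimension two or three, respectively. Thus there are a real basis $\theta^1,\theta^2,\theta^3$ of the span of the connection forms and a basis $\mu_1,\mu_2,\mu_3$ of constant 1-forms on the base such that
\[
d\theta^a=\lambda_a\,\mu_b\W\mu_c,\qquad(\lambda_1,\lambda_2,\lambda_3)=(1,-1,0)\ \text{ or }\ (1,1,-2).
\]
Set $\omega\coloneqq\sum\theta^j\W\mu_j$ and define $\psi$ by \eqref{model}, with $e^j=\theta^j$ and $f^j=\mu_j$. This $\SU(3)$-structure is invariant under the structure group. We have $d\psi=0$, and $d\omega=0$ because $\sum\lambda_j=0$. It is strict, since $d\psim=-\sum_{(a,b,c)}\lambda_a\,\mu_b\W\mu_c\W\theta^b\W\theta^c\neq0$.
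\end{proof}

In particular, the bound $k\geq4$ in \ref{thm4}) cannot be lowered. The next two examples show the same for the bound $k\geq3$ in \ref{thm1}) and in \ref{thm3}).

\begin{example}
Take $u$ even in \eqref{torus}. The involution
\[
(x^1,\ldots,x^6)\mapsto(-x^1,-x^2,x^3+\tfrac12,-x^4,-x^5,x^6)
\]
of $\T^6$ is free and preserves $\omega$ and $\psi$. The translations in $x^3$ and $x^6$ induce an effective $\T^2$-action on the quotient, with isotropy group $\Z_2$ at the image of the origin. By \ref{thm1}), $k=2$. So the action need not be free when $k=2$.
\end{example}

\begin{example}
Let $(\omega_1,\omega_2,\omega_3)$ be a hyperk\"ahler triple on a K3 surface $B$. Let $D_j$ be the $dd^c$-operator of the $j$-th complex structure, normalized so that $D_jh\W\omega_i=\delta_{ij}\,(\Delta h)\,\omega_1^2$. For a constant $s$ and functions $h_2,h_3$, put $\beta\coloneqq s\,\omega_3+D_2h_2+D_3h_3$, and consider the equation
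\[
\beta^2=\left(1+(\Delta h_2)^2\right)\omega_1^2 .
\]
For $h_2=0$ it is solved by $(s,h_3)=(1,0)$. The linearization there is $(\dot s,\dot h)\mapsto2(\dot s+\Delta\dot h)$, which is an isomorphism onto $C^{0,\alpha}(B)$ when $\dot h$ ranges over the $C^{2,\alpha}$-functions of mean zero. By the implicit function theorem and elliptic regularity, the equation has a smooth solution near $(1,0)$ for every small smooth $h_2$. We fix a non-constant such $h_2$.

The forms $\omega_1$, $\omega_2$ and $\beta'\coloneqq\beta-(\Delta h_2)\,\omega_2$ are pairwise orthogonal for the wedge product and have equal squares. Being close to the original triple, they define an $\SU(2)$-structure. On $B\times\T^2$, with $\xi\coloneqq dx-(\Delta h_2)\,dy$, the closed forms
\[
\omega\coloneqq\omega_1+dx\W dy=\omega_1+\xi\W dy,\qquad
\psi\coloneqq\omega_2\W dx-\beta\W dy=\omega_2\W\xi-\beta'\W dy
\]
therefore define a $\T^2$-invariant symplectic half-flat structure. The inner product $g(\partial_x,\partial_y)=-\Delta h_2$ is not constant, whereas Killing fields on a compact Ricci-flat manifold are parallel. So the structure is strict. As $B\times\T^2$ is not a nilmanifold, $k=2$.
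\end{example}

The recent preprint \cite{OAI} proves Donaldson's conjecture on hypersymplectic structures, and deduces that a compact connected hypersymplectic 4-manifold is diffeomorphic to $\T^4$ or to a K3 surface. Granting that result, the manifold in \ref{thm2}) is finitely covered by $\T^6$ or by $\mathrm{K3}\times\T^2$. Nothing else in this paper depends on \cite{OAI}.

\section{Compact examples with fixed points}\label{sect3}
In this section we show that the hypothesis $k\geq2$ in point \ref{thm1}) of Theorem \ref{MainThm} is necessary. The Gibbons-Hawking Ansatz produces circle actions with fixed points from positive harmonic functions with poles, and no such function exists on $\T^3$. We use instead a function with constant Laplacian away from the poles, and we compensate for the error with the curvature of a $\T^2$-bundle.

Let $(t,u,v)$ be the coordinates on $\T^3=\R^3/\Z^3$, with the flat metric, the volume form $\nu\coloneqq dt\W du\W dv$, the Hodge operator $*$ and the Laplacian $\Delta=\partial_t^2+\partial_u^2+\partial_v^2$. All circles below are $\R/\Z$. Fix two distinct points $p_1,p_2$, and let $W_j$ be a Green function at $p_j$, so that
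\[
\Delta W_j=1-\delta_{p_j}.
\]
Near $p_j$, the function $W_j$ differs from $1/(4\pi\varrho)$ by a smooth function, where $\varrho$ is the distance from $p_j$. After adding a constant, we may assume that $W\coloneqq W_1+W_2$ is positive.

Let $N_1,N_2\to\T^3$ be principal circle bundles with connection forms $\xi$ and $\eta$ satisfying
\begin{equation}\label{streq}
d\xi=du\W dt,\qquad d\eta=dt\W dv .
\end{equation}
Their fibre product $N$ is a five-dimensional nilmanifold with $b_1(N)=3$. Denote by $N_j^\circ$ the complement in $N_j$ of the fibre over $p_j$, and by $N^\circ$ the complement in $N$ of the two fibres over $p_1$ and $p_2$. The forms
\[
F_1\coloneqq-*dW_1+dv\W\xi\ \text{ on }N_1^\circ,\qquad F_2\coloneqq-*dW_2+du\W\eta\ \text{ on }N_2^\circ
\]
are closed, since $d*dW_j=\nu$ away from $p_j$ and $d(dv\W\xi)=d(du\W\eta)=\nu$.

We claim that $\xi$ and $\eta$ can be chosen so that $F_1$ and $F_2$ have integral periods. Put $A\coloneqq\T^3\smallsetminus\{p_1\}$. Since $H^3(A;\Z)=0$, the Gysin sequence
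\[
H^2(A)\longrightarrow H^2(N_1^\circ)\longrightarrow H^1(A)\longrightarrow0
\]
is exact with both integer and real coefficients. The fibre integral of $F_1$ is the integral class $\pm[dv]$. So $[F_1]$ differs from an integral class by the pull-back of an element of $H^2(A;\R)\cong H^2(\T^3;\R)$, that is, by the class of a constant 2-form. The form $du\W dt$ is exact on $N_1$. Replacing $\xi$ by $\xi+s\,dt+s'du$, with $s,s'\in\R$, preserves \eqref{streq} and adds $s\,dv\W dt+s'dv\W du$ to $F_1$. Hence $[F_1]$ is integral for suitable $s,s'$. The same argument applies to $F_2$, replacing $\eta$ by $\eta+s\,dt+s'dv$.

With these choices, there is a principal circle bundle $M^\circ\to N^\circ$ with a connection form $\theta$ such that
\begin{equation}\label{dtheta}
d\theta=F_1+F_2=-*dW+\kappa,\qquad\kappa\coloneqq dv\W\xi+du\W\eta .
\end{equation}
On $M^\circ$ we consider the forms
\begin{equation}\label{triple}
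\begin{gathered}
\omega_1\coloneqq\theta\W dt+W\,du\W dv,\qquad\omega_2\coloneqq\theta\W du+W\,dv\W dt,\\
\omega_3\coloneqq\theta\W dv+W\,dt\W du,
\end{gathered}
\end{equation}
and we define
\begin{equation}\label{structure}
\omega\coloneqq\omega_1+\xi\W\eta,\qquad\Psi\coloneqq(\omega_2+i\,\omega_3)\W(\xi+i\,\eta),\qquad\psi=\omega_2\W\xi-\omega_3\W\eta .
\end{equation}
This is a circle-invariant $\SU(3)$-structure. Indeed, in the coframe
\[
(e^1,\ldots,e^6)\coloneqq\left(W^{-1/2}\theta,\ W^{1/2}dt,\ W^{1/2}du,\ W^{1/2}dv,\ \xi,\ \eta\right)
\]
we have $\omega=e^{12}+e^{34}+e^{56}$ and $\Psi=(e^1+ie^2)\W(e^3+ie^4)\W(e^5+ie^6)$.

From \eqref{dtheta} we get $d\omega_1=\kappa\W dt$, $d\omega_2=\kappa\W du$ and $d\omega_3=\kappa\W dv$. By \eqref{streq},
\[
d(\xi\W\eta)=-dt\W du\W\eta-dt\W dv\W\xi=-\kappa\W dt,
\]
so $d\omega=0$. Moreover,
\[
d\psi=\kappa\W du\W\xi+\omega_2\W du\W dt-\kappa\W dv\W\eta-\omega_3\W dt\W dv ,
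\]
and each of the four summands vanishes. Thus \eqref{structure} is symplectic half-flat.

It remains to compactify $M^\circ$. Let $D$ be a small ball centred at $p_j$, and translate the coordinates so that $p_j$ is the origin. Over $D$, we can trivialize $N$ as $D\times\T^2$, with fibre coordinates $(x,y)$, so that
\[
\xi=dx-t\,du,\qquad\eta=dy+t\,dv .
\]
The function $W_0\coloneqq W-t^2$ is the sum of $1/(4\pi\varrho)$ and a harmonic function on $D$, and it is positive if $D$ is small enough. Since $*d(t^2)=2t\,du\W dv$ and $\kappa=dv\W dx+du\W dy+2t\,du\W dv$, equation \eqref{dtheta} becomes
\begin{equation}\label{local}
d\theta=-*dW_0+dv\W dx+du\W dy .
\end{equation}

We now use the standard description of a Gibbons-Hawking space near a pole (\cite{GiHa}, see also \cite[\S2]{GrWi}). Let $Y^\circ\to D\smallsetminus\{0\}$ be the circle bundle with a connection form $\theta_0$ such that $d\theta_0=-*dW_0$. Define $\omega_1^0,\omega_2^0,\omega_3^0$ as in \eqref{triple}, using $\theta_0$ and $W_0$. Then $Y^\circ$ is completed by one point $y_0$ to a smooth 4-manifold $Y$, on which the $\omega_i^0$ extend to a smooth hyperk\"ahler triple. The circle action extends smoothly and fixes $y_0$. The functions $t,u,v$ extend smoothly as its moment maps, so they vanish at $y_0$ together with their differentials.

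By \eqref{local}, the connection $\theta$ has the same curvature as the connection $\theta_0+v\,dx+u\,dy$ on $Y^\circ\times\T^2$. The two bundles therefore differ by a flat one. The fundamental group of $(D\smallsetminus\{0\})\times\T^2$ is that of $\T^2$, so this flat bundle is the trivial bundle with a connection $s\,dx+s'dy$, for some $s,s'\in\R$. Hence the part of $M^\circ$ over $D\smallsetminus\{0\}$ is equivariantly identified with $Y^\circ\times\T^2$ in such a way that
\[
\theta=\theta_0+\zeta,\qquad\zeta\coloneqq(v+s)\,dx+(u+s')\,dy .
\]
Gluing in $Y\times\T^2$ for $j=1,2$, we obtain a compact connected 6-manifold $M$ with a circle action. Its fixed point set consists of the two tori $\{y_0\}\times\T^2$.

On $Y^\circ\times\T^2$ we have
\begin{gather*}
\omega_1=\omega_1^0+\zeta\W dt+t^2\,du\W dv,\qquad\omega_2=\omega_2^0+\zeta\W du+t^2\,dv\W dt,\\
\omega_3=\omega_3^0+\zeta\W dv+t^2\,dt\W du .
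\end{gather*}
These forms, as well as $\xi$ and $\eta$, are smooth on $Y\times\T^2$. So $\omega$ and $\Psi$ extend smoothly to $M$. At the points of $\{y_0\}\times\T^2$ they are equal to $\omega_1^0+dx\W dy$ and $(\omega_2^0+i\,\omega_3^0)\W(dx+i\,dy)$, and thus they define an $\SU(3)$-structure there too. By continuity, $\omega$ and $\psi$ are closed on all of $M$. We are led to the following statement.

\begin{proposition}\label{fixed}
There is a compact connected 6-manifold $M$ with a strict symplectic half-flat structure for which $\G$ is a circle. This circle fixes two 2-tori and acts freely on their complement. The manifold $M$ has $b_1(M)=3$ and is not aspherical. In particular, it has no K\"ahler metric and it is not a solvmanifold.
\end{proposition}
\begin{proof}
Let $(M,\omega,\psi)$ be as constructed above. The complements of $M^\circ$ in $M$ and of $N^\circ$ in $N$ have codimension four and three, so $b_1(M)=b_1(M^\circ)$ and $b_1(N^\circ)=b_1(N)=3$. The Euler class of $M^\circ\to N^\circ$ is non-zero over $\R$, as $d\theta$ has integral $\pm1$ over a small sphere linking a removed fibre. By the Gysin sequence, $b_1(M)=3$. Hence $M$ is not K\"ahler, and the structure is strict. The group $\G$ contains a circle with fixed points, so it coincides with this circle by point \ref{thm1}) of Theorem \ref{MainThm}. Finally, an effective circle action on a closed aspherical manifold has no fixed points \cite{CoRa1}, and solvmanifolds are aspherical.
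\end{proof}

Pulling back by the $m$-fold covers of $\T^3$ gives examples with $2m$ fixed tori for every $m\geq1$. Together with Theorem \ref{MainThm}, Proposition \ref{fixed} shows that the sharp bound for the dimension of the isotropy groups of $\G$ is one, and that it is attained only when $\dim\G=1$.

We have not classified the manifolds with $\dim\G=1$. In particular, we do not know whether $\G$ can have isolated fixed points, as the symplectic circle action constructed by Tolman \cite{Tol} does.

\end{document}
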